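# Hitting times for Hamilton cycles in product graphs and for perfect matchings in regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a Cartesian product of many connected graphs of bounded order, not necessarily regular. We prove that, unless $G$ is bipartite with classes of different sizes, the random graph process on $G$ with high probability becomes Hamiltonian at the moment its minimum degree reaches two. This was known for the hypercube. We also prove the hitting time theorem for perfect matchings in every $d$-regular graph, $d\to\infty$, in which all cuts with at least $d/2$ vertices on each side have at least $1000d$ edges. The constant $1000$ cannot be replaced by any number below $2$. These results answer two questions of Diskin and Geisler, the second up to a constant factor, and a question of Condon, Espuny Díaz, Girão, Kühn and Osthus.

## 1. Introduction

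Let $G$ be a graph on $n$ vertices. Give its edges independent uniform labels in $[0,1]$, and let $G_p$ consist of the edges with label at most $p$. As $p$ increases, this is the *random graph process* on $G$. Write $\Gamma_r$ for its first graph of minimum degree at least $r$. "Whp" means with probability tending to one.

An *$M$-product of dimension $t$* is a Cartesian product $H_1\square\cdots\square H_t$ of connected graphs with $2\le |H_i|\le M$.

### Previous results

For $G=K_n$, whp $\Gamma_1$ is connected and, for even $n$, has a perfect matching [6], and whp $\Gamma_2$ is Hamiltonian [1, 4]. For the hypercube, Bollobás [5] proved the statement about $\Gamma_1$. The statement about $\Gamma_2$ was a long-standing problem, settled in the memoir of Condon, Espuny Díaz, Girão, Kühn and Osthus [10].

Diskin and Geisler [11] extended Bollobás's theorem to $M$-products of regular graphs. They asked two questions.

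1. Is every such product of sufficiently high dimension Hamiltonian?
2. What must be assumed of a $d$-regular graph, $d\to\infty$, for minimum degree one, connectivity and a perfect matching to appear simultaneously?

Hamiltonicity theorems for general hosts do not reach product graphs. The hitting time theorem of Chen, Chen, Im and Wang [9] concerns $(n,d,\lambda)$-graphs with $d/\lambda$ large, whereas regular $M$-products have $\lambda=d-O(1)$. Bradač and Janzer [7] allow much weaker expansion, but need degrees well above the $\Theta(\log n)$ of an $M$-product.

On the second question, Glebov, Luria and Simkin [14] proved the matching statement for regular bipartite graphs with $d=\omega(n/\log^{1/3}n)$, and showed that regularity alone is insufficient. Diskin and Geisler [12] proved the connectivity statement assuming $d\le n^{1-\Omega(1)}$, constant edge expansion, and nearly optimal edge expansion of sets of size up to $Cd\log n$. For vertex-transitive hosts, Cao, Lu and Zhao [8] address the order of magnitude of the matching threshold, following a conjecture in [3].

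### New results

Call a connected graph *admissible* unless it is bipartite with classes of different sizes. This is necessary for a Hamilton cycle or a perfect matching, and it holds for connected regular graphs with an edge.

A graph has property $\mathcal H_r$ if it contains $\lfloor r/2\rfloor$ Hamilton cycles and, when $r$ is odd, a perfect matching, all pairwise edge-disjoint.

**Theorem 1.** Fix $M\ge2$ and $r\ge1$. Let $G$ be an admissible $M$-product of dimension $t\to\infty$, with $rn$ even. Then whp $\Gamma_r$ is connected and has property $\mathcal H_r$. In particular, for every admissible $M$-product, whp $\Gamma_2$ is Hamiltonian.

This contains the hitting time theorems of both [10] and [11]. It also shows that the parity obstruction noted in [11] is the only obstruction for irregular factors. We deduce it from a stronger statement.

**Theorem 2.** Fix $M\ge2$, $r\ge1$ and $p\in(0,1]$. There is $K$ such that, for $G$ as in Theorem 1, whp the following holds. Let $G_p\subseteq\Gamma\subseteq G$ have minimum degree at least $r$, and suppose that any two vertices of $\Gamma$-degree less than $K$ are at distance at least $K$ in $G$. Then $\Gamma$ is connected and has property $\mathcal H_r$.

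In particular, whp $G_p\cup H$ is Hamiltonian simultaneously for all spanning $H\subseteq G$ with $\delta(H)\ge K$. This was asked in [10, §1.4] for the hypercube, under the stronger assumption $\delta(H)\ge\alpha t$.

The next theorem needs no product structure. Let $\partial S$ denote the number of edges of $G$ leaving $S$.

**Theorem 3.** Let $G$ be $d$-regular with $d\to\infty$, and suppose that
$$\partial S\ge 1000\,d\qquad\text{whenever } d/2\le |S|\le n/2. \tag{1}$$
Then whp $\Gamma_1$ is connected and has a matching of size $\lfloor n/2\rfloor$. Both conclusions can fail if $1000$ is replaced by any constant less than $2$.

No relation between $d$ and $n$ is assumed, and the bound in (1) does not grow with $|S|$, so $G$ need not be an expander. Condition (1) is weaker than the hypotheses of [12].

**Corollary 4.** The conclusion of Theorem 3 holds for connected vertex-transitive graphs of degree $d\to\infty$, except possibly when there is an automorphism-invariant partition into at least two blocks, of size at most $1000d$, such that each vertex has at most $2000$ neighbours outside its block. In particular, it holds for all connected vertex-primitive or arc-transitive graphs with $d\to\infty$.

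### Tools

We use Chernoff's inequality, the Tutte–Berge formula, and the following standard facts.

* **(T1)** If every left vertex of a bipartite multigraph has degree at least $j\Delta>0$ and every right vertex has degree at most $\Delta$, then each left vertex can be assigned $j$ private neighbours. This follows from Hall's theorem.
* **(T2)** If a bipartite graph has non-negative edge weights with total at most $1$ at each vertex, then some matching covers all vertices with total exactly $1$.
* **(T3)** A graph with a fractional perfect matching has a spanning subgraph whose components are single edges and cycles.
* **(T4)** (Win [17].) If $H$ is connected, $\Delta\ge3$, and $H-W$ has at most $(\Delta-2)|W|+2$ components for every vertex set $W$, then $H$ has a spanning tree of maximum degree at most $\Delta$.

If two disjoint cycles contain edges $ab$ and $a'b'$, replacing these by $aa'$ and $bb'$ merges the cycles. We call this a *switch*.

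Switching along a tree goes back to Batagelj and Pisanski [2]. From [10] we take the idea of intersecting boundedly many layers and using a bounded-degree tree in the intersection. Section 4 uses Karger's contraction method [15], with a first phase in the style of [13].

## 2. Products of bounded dimension

**Lemma 5.** For every $M$, every admissible $M$-product of sufficiently large dimension is Hamiltonian.

*Proof.* A product is bipartite exactly when all its factors are, and then the difference between its class sizes is the product of their differences. So some factor $H$ is admissible. Write the product as $H\square Y_1\square Y_2\square Y_3$, where $Y_1,Y_2$ have large dimension depending only on $M$, and $Y_3$ contains all remaining factors.

*Long paths.* Consider an $M$-product of dimension at least $2M$. Take a maximal matching in each factor, and let $L_i$ be the independent set it leaves uncovered. Match each vertex outside $L=\prod L_i$ along its first covered coordinate.

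Each vertex of $L$ has at least $2M$ neighbours, all outside $L$. Each other vertex has fewer than $M$ neighbours in $L$. By (T1), we can attach the vertices of $L$ to distinct matching edges. This partitions the graph into paths of order $2$ or $3$.

A product of paths has a Hamilton path. Hence every $M$-product of dimension at least $2Mj$ can be partitioned into paths of order at least $2^j$.

*A fractional perfect matching of $H\square Y_1$.* The equations $\sum_{e\ni v}y_e=1$, for $v\in V(H)$, have a real solution. Indeed, by admissibility, every function $g$ with $g(u)+g(v)=0$ on all edges $uv$ has sum zero. Fix a solution for each of the finitely many possible $H$.

It suffices to treat $H\square P$ for a long path $P$. If $|P|$ is even, there is a perfect matching. Otherwise number the vertices of $P$ by $1,\dots,2m+1$, where $m\ge\sum|y_e|$. If $y_e\ge0$, give weight $y_e/(m+1)$ to the copies of $e$ at odd positions. If $y_e<0$, give weight $|y_e|/m$ to its copies at even positions.

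Along any copy of $P$, the remaining demand is some $a\ge0$ at each odd position and $a(m+1)/m$ at each even position. Meet it by giving weight $ai/m$ to $\{2i,2i+1\}$ and weight $a(1-i/m)$ to $\{2i+1,2i+2\}$.

*A 2-factor.* The product of an edge or a cycle with a non-trivial path is Hamiltonian. By (T3) and a partition of $Y_2$ into long paths, $W=H\square Y_1\square Y_2$ has a 2-factor whose cycles have length at least $2M$.

*Merging.* The graph $Y_3$ has a spanning tree $T$ of maximum degree at most $M$: add one factor at a time, joining the copies of the previous tree at a leaf. If $Y_3$ is large, $T$ has a matching of size $|W|$.

Choose edges of $W$, called links, that join the cycles of the 2-factor in a tree pattern. Assign to each link its own edge of this matching.

For each cycle $C$, properly colour $E(T)$ using the edges of $C$ as colours. If $xy$ is assigned to a link $ab$ with $a\in C$, require the colour of $xy$ to contain $a$. This is possible greedily, because $|C|\ge2M$ and the precoloured edges are disjoint.

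For each $xy\in E(T)$, switch between $C\times\{x\}$ and $C\times\{y\}$ at the colour of $xy$. This gives a Hamilton cycle of $C\square T$. Finally, for each link $ab$ with assigned edge $xy$, switch the edges $(a,x)(a,y)$ and $(b,x)(b,y)$. The result is a Hamilton cycle. ∎

## 3. Hamilton cycles in random subgraphs

We first prove Theorem 2 for $r=2$. The plan is to cover almost everything by parallel paths that end in fibres whose edges are all present. We use such fibres to complete a 2-factor, and then to merge its cycles. Implied constants depend only on $M,p,r$.

### 3.1. The random properties

By Lemma 5, write $G=F\square X$, where $F$ is a Hamiltonian product of boundedly many factors and $k=|F|\ge100M$. Include in $F$ a non-bipartite factor if one exists, and a factor of even order if one exists. Identify $V(F)$ with $\mathbb Z_k$ so that $C=(0,1,\dots,k-1)$ is a Hamilton cycle.

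Until Section 3.4, $t$ denotes the dimension of $X$. Degrees in $X$ satisfy $t\le d(x)\le Mt$. Degrees of adjacent vertices differ by at most $M$, and two distinct vertices have at most $M$ common neighbours.

Call $F\times\{x\}$ the *fibre* over $x$, and call $\{z\}\times X$ *layer* $z$. An edge of $X$ is *full* if all its $k$ copies lie in $G_p$. A vertex of $X$ is *solid* if all edges of its fibre lie in $G_p$. These events are independent, with probabilities $\alpha=p^k$ and $\beta=p^{e(F)}$ respectively.

Give each vertex of $X$ a random *type* among $R,S,A^+,A^-,V_1,\dots,V_L$. The first four have probabilities
$$\pi_R=\frac\beta2,\qquad \pi_S=\frac{\pi_R}{8Mk},\qquad \pi_{A^+}=\pi_{A^-}=\pi_A:=\frac{\pi_S}{8M}.$$
The remaining probability is divided equally, giving each $V_i$ probability $\pi\le1/L$. Choose the constants $L$ and $0<\eta\le1/4$ so that
$$2M(3\eta+2/L)\le\alpha\pi_A. \tag{2}$$

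The first four probabilities sum to less than $\beta$. We can therefore assign types so that **all vertices of types $R,S,A^\pm$ are solid**, while types are independent of each other and of the full edges. We use the name of a type also for its vertex set.

A vertex $x$ is *good* if, for every type $\tau$, it sends $(1\pm\eta)\alpha\pi_\tau d(x)$ full edges to $\tau$. Otherwise it is *bad*. The same words apply to its fibre. Put $\gamma=\alpha\pi_S/4$.

**Lemma 6.** For some constant $K_0$, whp the following hold.

* **(P1)** Every ball of radius $6k$ in $X$ contains at most $K_0$ bad vertices.
* **(P2)** Let $\tau\in\{R,S\}$ and $\operatorname{dist}(u,v)\le2k$. Let $U\subseteq N(u)$ and $U'\subseteq N(v)$ have size at least $\gamma t$. Then there are $t$ edge-disjoint full paths from $U$ to $U'$, of length at most $2k+2$, whose interiors are disjoint subsets of $\tau$.

*Proof.* Fix $j$ vertices, where $j$ is a constant. From each of their neighbourhoods, discard the fixed vertices and all neighbours shared with another fixed vertex. Only $O(j)$ neighbours are discarded, and the remaining counts at different fixed vertices are independent.

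By Chernoff's inequality, for large $t$ all $j$ vertices are bad with probability at most $e^{-cjt}$, where $c>0$ does not depend on $j$. There are at most $M^t t^{O(j)}$ ways to choose $j$ vertices in a ball of radius $6k$. Taking $cj>\ln M$ proves (P1).

For (P2), fix a shortest $u$–$v$ path $P$. Choose $\lfloor\gamma t/(3M)\rfloor$ elements of each of $U$ and $U'$. Each is obtained from $u$ or $v$ by changing one coordinate, and we can arrange that all these coordinates are distinct and constant along $P$.

For each chosen pair $u'\in U$, $v'\in U'$, apply both changes to every vertex of $P$. The resulting copy of $P$ starts at a neighbour of $u'$ and ends at a neighbour of $v'$. This gives $\Omega(t^2)$ edge-disjoint paths with disjoint interiors.

Independently, each path is full and has its interior in $\tau$ with probability bounded away from zero. So fewer than $t$ succeed with probability $e^{-\Omega(t^2)}$. There are only $e^{O(t)}$ choices of $u,v,U,U'$. ∎

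### 3.2. The construction

Assume (P1) and (P2), set $K=10kK_0$, and let $\Gamma$ be as in Theorem 2. The rest of the argument is deterministic. Call a vertex *low* if its $\Gamma$-degree is less than $K$. The fibres of two low vertices are at distance at least $K-k$ in $X$.

**Step 1: cover the bad fibres.** We choose a set $E_0\subseteq E(\Gamma)$ of edges meeting bad fibres such that:

* every vertex of a bad fibre lies on exactly two edges of $E_0$;
* every good fibre meets at most one edge of $E_0$.

First take any two edges at each low vertex of a bad fibre. Then complete the degrees of the other vertices of bad fibres greedily, using edges to good fibres not yet met by $E_0$. Such a vertex has edges to at least $K-k$ other fibres. By (P1), at most $K_0$ of them are bad and at most $2kK_0$ good ones have been used, so the greedy choice succeeds.

An end of an $E_0$-edge in a good fibre is a *port*. The set $E_0$ forms disjoint paths whose ends are the ports.

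Put two bad fibres in the same *group* if an edge of $E_0$ joins them, and close transitively. A group consists of one fibre and at most two adjacent fibres. By degree counting, it has an even number of ports. If $G$ is bipartite, each fibre is balanced, so the group has equally many ports in the two classes. Pair the ports of each group, taking opposite classes if $G$ is bipartite.

**Step 2: connect paired ports.** We maintain a set of *reserved* vertices of $X$, initially the bad vertices and the projections of the ports. For each pair of ports $(z,y),(z',y')$, we find and reserve a full path
$$a,\ y,\ b,\ x_1,\dots,x_m,\ b',\ y',\ a', \qquad k+1\le m=O(1). \tag{3}$$
Here $a,a'\in A^+$ and $b,b',x_i\in S$, and all these vertices were previously unreserved.

Each path will lie within distance $3k$ of a bad vertex of its group. Thus (P1) ensures throughout that every ball of radius $3k$ contains $O(1)$ reserved vertices. In particular, for every type $\tau$,
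$$\text{each good vertex has at least }\alpha\pi_\tau t/2\text{ full edges to unreserved vertices of }\tau. \tag{4}$$

Use (4) to choose $a,a',b',b,x_1,\dots,x_{k+1}$ greedily. Since $\operatorname{dist}(y,y')\le4$, we have $\operatorname{dist}(x_{k+1},b')\le k+7$. Apply (P2) to the unreserved full neighbours in $S$ of these two vertices. All but $O(1)$ of the resulting paths avoid the reserved vertices, and any of these completes (3).

Once all pairs have been treated, write $\tau^\circ$ for the set of unreserved vertices of type $\tau$. All of them are good.

**Step 3: cover the sets $V_i^\circ$ by paths.** We claim that there are disjoint full paths, each from $(A^-)^\circ$ to $(A^+)^\circ$, whose interiors partition $\bigcup_i V_i^\circ$.

Direct every full edge from $x\in V_i^\circ$ to $y\in V_{i+1}^\circ$, and give it weight
$$\frac1{(1+\eta)\alpha\pi\max\{d(x),d(y)\}}.$$
The out-weight of $x\in V_i^\circ$ lies in $[1-3\eta,1]$ if $i<L$, and is zero if $i=L$. Raise it to $1$ by spreading the deficit equally over the full edges from $x$ to $(A^+)^\circ$.

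A vertex of $(A^+)^\circ$ has at most $Mt$ neighbours, and at most $2Mt/L$ full neighbours in $V_L$. By (4) and (2), it receives weight at most
$$\frac{3\eta Mt+2Mt/L}{\alpha\pi_A t/2}\le1.$$
Symmetrically, raise every in-weight in $\bigcup_iV_i^\circ$ to $1$ using edges from $(A^-)^\circ$.

Apply (T2) to the bipartite graph of out-copies and in-copies. It selects one incoming and one outgoing edge at each vertex of $\bigcup_iV_i^\circ$, and at most one edge at each vertex of $(A^\pm)^\circ$. The digraph is acyclic, so these edges form the required paths.

Call the ends of these paths, and all vertices $a,a'$ from (3), *terminals*. Their number is even.

**Step 4: two trees.** For $\tau\in\{R,S\}$, the graph of full edges on $\tau^\circ$ has a spanning tree $T_\tau$ of maximum degree at most $8M+2$.

To see this, put $\lambda=\alpha\pi_\tau t/4\ge\gamma t$. All degrees in this graph lie between $2\lambda$ and $8M\lambda$. Suppose it has a cut with fewer than $\lambda$ edges. Then each vertex has at least $\lambda$ neighbours on its own side.

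By (P1) and (4), every vertex of $X$ is within distance two of $\tau^\circ$. Since $X$ is connected, there are $u,v$ on opposite sides at distance at most five. Apply (P2) to their neighbours on their own sides. This gives $t-O(1)>\lambda$ edge-disjoint paths within $\tau^\circ$ across the cut, a contradiction.

So every cut has at least $\lambda$ edges. Deleting a non-empty vertex set $W$ therefore leaves at most $8M|W|$ components, and (T4) applies.

**Step 5: a 2-factor on the fibres outside $R^\circ$.** Start with the following edges:

* $E_0$;
* all $k$ copies of each path from Step 3;
* for each path (3), all copies of $ay,yb,b'y',y'a'$, except the copy of $yb$ in layer $z$ and the copy of $b'y'$ in layer $z'$;
* the copy of $C$ over each vertex of $S^\circ$, each non-terminal of $(A^\pm)^\circ$, and each $x_i$ in (3).

All degrees in fibres outside $R^\circ$ are now two, with the following exceptions. In terminal fibres all degrees are one. In the fibres over $b,b'$ all degrees are one, except that $(z,b)$ and $(z',b')$ have degree zero.

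*Suppose $k$ is even.* Add a perfect matching of $C$ over each terminal and each $b,b'$. It remains to replace the cycles over $x_1,\dots,x_m$ by a path from $(z,b)$ to $(z',b')$ covering those fibres.

Let $F^*$ join two vertices of $F$ when they are the ends of a Hamilton path of $F$. It suffices to find a walk $z=z_0,\dots,z_m=z'$ in $F^*$, because we can then traverse the solid fibre over $x_i$ from layer $z_{i-1}$ to layer $z_i$. Note that $C\subseteq F^*$.

If $G$ is bipartite, the ports lie in opposite classes, and the part of (3) from $y$ to $y'$ has length $m+3$. Hence $m\equiv z-z'\pmod2$, and the walk exists in $C$.

Otherwise $F$ is non-bipartite and has an edge $ij$ with $i\equiv j\pmod2$. The Hamilton path
$$i+1,\ i+2,\dots,j,\ i,\ i-1,\dots,j+1$$
gives an edge of $F^*$ whose ends have equal parity. So $F^*$ has $z$–$z'$ walks of both parities of length at most $k+1$. One of them can be padded to length $m$.

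*Suppose $k$ is odd.* Over $b$, add the path $z-1,z,z+1$ and a perfect matching of the remaining $k-3$ vertices of $C$. Do the same over $b'$, using $z'$. Only the terminal fibres now need attention.

A vertex of $S^\circ$ has at most $4\alpha\pi_AMt=\alpha\pi_St/2$ full edges to terminals. By (4) and (T1), we can attach the terminals as leaves to distinct vertices of $T_S$. Pair the terminals so as to minimise the total length of the connecting paths in this tree. These paths are edge-disjoint, since two paths sharing an edge could be re-paired to reduce the length.

Colour the paths with $1,\dots,8M+3$ so that intersecting paths get different colours. To do so, root the tree and colour greedily in order of the depth of the top vertex. Any earlier path meeting the current one contains the current top vertex, so a colour is always available.

Let $w_0\dots w_\ell$ be a path of colour $c$. Delete the $C$-edge $\{2c,2c+1\}$ over each internal $w_i$. Add the copy of $w_{i-1}w_i$ in layer $2c$ for odd $i$, and in layer $2c+1$ for even $i$. Doing this for all paths preserves all degrees over $S^\circ$, and the deleted edges are pairwise disjoint. Exactly one vertex of each terminal fibre now has degree two. Match the other $k-1$ vertices along $C$.

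In both cases we have a 2-factor on the fibres outside $R^\circ$. Moreover, **each of its cycles contains a $C$-edge over a good vertex of $S\cup A^+\cup A^-$.** Indeed:

* every vertex over $S^\circ$, over a non-terminal of $(A^\pm)^\circ$, or over some $b$ or $b'$ lies on such an edge;
* a vertex over a terminal lies on such an edge or is joined to a vertex over $S^\circ$;
* a vertex over some $x_i$ lies on a copy of $C$ or on a path to $(z,b)$;
* every other vertex is connected within the 2-factor to a terminal fibre.

**Step 6: merge the cycles.** Add the copy of $C$ over each vertex of $R^\circ$. Such a vertex has at most $4\alpha\pi_SMt=\alpha\pi_Rt/(2k)$ full edges to $S\cup A^+\cup A^-$. By (4) and (T1), each good vertex of $S\cup A^+\cup A^-$ can be assigned $k$ private full neighbours in $R^\circ$.

For each cycle from Step 5, choose one of the $C$-edges just described. At most $k$ cycles choose edges over the same vertex $x$. Switch each of them with the fibre cycle over a different private neighbour of $x$.

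Every cycle now contains exactly one fibre over $R^\circ$, and each such fibre has lost at most one $C$-edge. Finally, perform one switch along each edge of $T_R$. When an edge is treated, each of its two fibres has lost at most $8M+2$ edges. Since $k\ge100M$, some edge of $C$ survives in both, so the switch is available.

The result is a Hamilton cycle of $\Gamma$. This proves Theorem 2 for $r=2$.

### 3.3. Other values of $r$

Let $r=1$, so that $k$ is even. In Step 1, give each vertex of a bad fibre degree one. Each group still has an even number of ports, balanced if $G$ is bipartite. Carry out Steps 2–4, and build a perfect matching as follows.

* Take $E_0$.
* For each path (3), take the copies of $yb,b'y'$ used in Step 5, and alternate edges of the path from $(z,b)$ to $(z',b')$. That path has even order $km+2$.
* For each path from Step 3, its $k$ copies, together with the same perfect matching of $C$ at both ends, form even cycles. Take alternate edges.
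* All remaining fibres are solid. Match them along $C$.

For connectivity, the fibres over $R^\circ$ lie in one component, and every vertex of a good fibre has a neighbour there. Every non-low vertex has a neighbour in a good fibre, and every low vertex has a non-low neighbour.

For general $r$, colour the edges of $G_p$ uniformly at random with $\lceil r/2\rceil$ colours, one for each required cycle or matching. Apply Section 3.1 to each colour class, and call a vertex bad if it is bad for some colour. Property (P1) persists with a larger $K_0$.

Distribute $r$ edges at each low vertex of a bad fibre among the colours. With $K$ enlarged, complete these to edge-disjoint sets $E_0$ by the same greedy procedure. Then run the construction once per colour. Every edge it uses outside $E_0$ has that colour and avoids the bad fibres, so the resulting subgraphs are edge-disjoint. This completes the proof of Theorem 2. ∎

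### 3.4. Proof of Theorem 1

Now $t$ and $d(v)$ refer to $G$. Choose $q$ with $\sum_v q^{d(v)}=t$. Since $2^tq^{Mt}\le t\le M^tq^t$, we have
$$1/M\le q\le(3/4)^{1/M}.$$
Let $K$ be given by Theorem 2 for $p=1-(3/4)^{1/M}$.

The number of isolated vertices in $G_{1-q}$ has mean $t$ and variance at most $t+Mt^2q^{t-1}$. So whp there is one, and then $\Gamma_r\supseteq G_{1-q}\supseteq G_p$.

Two given vertices $u\ne v$ both have degree less than $K$ in $G_{1-q}$ with probability at most
$$(Mt)^Kq^{d(u)-K}\cdot(Mt)^Kq^{t-1-K}.$$
Summing over pairs at distance less than $K$ gives $t^{O(1)}q^t=o(1)$. So whp there is no such pair in $G_{1-q}$, and hence none in $\Gamma_r$. Theorem 2 applies to $\Gamma_r$. ∎

## 4. Perfect matchings in regular graphs

We now prove Theorem 3. We encode a Tutte obstruction by a vertex labelling, and approximate it by a labelling from a small family. The difference is then described mostly by edges present in the random graph, which makes a union bound possible.

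Condition (1) and the inequality $\partial S\ge|S|(d+1-|S|)$ give
$$\partial S\ge 3d/2\quad(2\le|S|\le n-2),\qquad \partial S\ge1000d\quad(2000\le|S|\le n-2000). \tag{5}$$

### 4.1. Counting labellings

A *labelling* is a map $\sigma:V(G)\to\{+,-,1,2,3,4\}$. An edge is *satisfied* if its ends are labelled $+$ and $-$, or carry the same number. Otherwise it is *violated*. Given the label of one end of an edge, exactly one label at the other end satisfies it.

A labelling is *smooth* if each vertex lies on at least $d/12$ satisfied edges.

**Lemma 7.** For every integer $j\ge1$, at most $e^{O(j)}n^{0.028j}$ smooth labellings violate at most $7jd$ edges.

*Proof.* Consider the following random procedure.

1. Each vertex independently chooses $2000$ distinct incident edges. Contract all chosen edges.
2. While more than $j$ classes remain, contract a uniformly random edge between different classes.
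3. Label one vertex of each class at random. Extend the labels so as to satisfy a spanning tree of contracted edges in each class.

Fix a labelling $\sigma$ as in the lemma, and let $f_v\le11d/12$ be the number of violated edges at $v$. The first phase avoids all violated edges with probability at least
$$\prod_v\Big(1-\frac{f_v}{d-2000}\Big)^{2000}\ge \exp\Big(-O\Big(\sum_v f_v/d\Big)\Big)\ge e^{-O(j)}.$$

All classes now have more than $2000$ vertices. By (5), when $i\ge2$ classes remain, at least $500di$ edges join different classes. So the second phase avoids all violated edges with probability at least
$$\prod_{i=j+1}^n(1-0.014j/i)\ge n^{-0.028j}.$$

The third phase then outputs $\sigma$ with probability at least $6^{-j}$. The probabilities of distinct outputs sum to at most one, which proves the lemma. ∎

### 4.2. The obstruction

Define $p_-=1-q$ by $q^d=(\ln n)/n$, and put $p_+=\min\{1,2\ln n/d\}$. Note that $dp_-\le\ln n$.

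The number of isolated vertices of $G_{p_-}$ has mean $\ln n$ and variance at most $\ln n+ndp_-q^{2d-1}=\ln n+o(1)$. The expected number in $G_{p_+}$ is at most $1/n$. Thus, writing $\Gamma=\Gamma_1$, whp
$$G_{p_-}\subseteq\Gamma\subseteq G_{p_+}. \tag{6}$$

In this section a vertex is *low* if its $\Gamma$-degree is less than $1000$. Whp,
$$\text{no two low vertices are joined by a path of length at most }1000\text{ in }\Gamma. \tag{7}$$
Indeed, the expected number of such short paths in $G_{p_+}$ whose ends have degree less than $1000$ in $G_{p_-}$ is at most
$$n\sum_{\ell\le1000}(dp_+)^\ell\;\mathbb P\big(\mathrm{Bin}(d-2,p_-)<1000\big)^2\le n^{-1+o(1)},$$
where we used $d\to\infty$.

Assume (6) and (7), and suppose that the conclusion of Theorem 3 fails. We choose a set $U$ as follows, counting a single vertex as a star.

* If $\Gamma$ is disconnected, take $U=\varnothing$. By (7) and $\delta(\Gamma)\ge1$, no component is a star.
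* Otherwise, by the Tutte–Berge formula, there are sets $U$ such that $\Gamma-U$ has at least $|U|+2$ odd components. Among them, choose one that **minimises the number of low vertices in star components of $\Gamma-U$**.

Let $I$ be the set of isolated vertices of $\Gamma-U$, and let $Q_1,\dots,Q_m$ be its other components. Then $|I|+m\ge|U|+2$. Since $\delta(\Gamma)\ge1$, we have $2\le|Q_i|\le n-2$.

Let $h$ be the number of edges of $G$ joining different components of $\Gamma-U$, and let $e(\cdot)$ count edges of $G$ inside a set. Degree counting and (5) give
$$2h=d(|I|+m-|U|)+2e(U)+\sum_i(\partial Q_i-d)\ \ge\ 2d+2e(U)+\tfrac13\sum_i\partial Q_i. \tag{8}$$
Put $j=\lceil h/d\rceil$. Then $jd/2\le h\le jd$.

Define a labelling $\sigma$ by giving $+$ to $U$, giving $-$ to $I$, and giving each $Q_i$ an independent uniform number in $\{1,2,3,4\}$. By (8), it violates at most
$$e(I)+e(U)+\sum_i\partial Q_i\le7h$$
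edges. For any labelling $\rho$, let $Z(\rho)$ be the set of violated edges with no end labelled $+$. The set $Z(\sigma)$ contains no edge of $\Gamma$.

Before choosing the numbers, consider each $v\in I$ for which $N_\Gamma(v)$ has $\Gamma$-neighbours in at least two of the $Q_i$, and fix two such components. Call $v$ *hidden* if these two receive the same number. No other vertices are hidden.

Each of the $h$ edges above lies in $Z(\sigma)$ and has no hidden end with probability at least $1/2$. Fix the numbers so that
$$\text{at least }jd/4\text{ edges of }Z(\sigma)\text{ have no hidden end}. \tag{9}$$

### 4.3. Smoothing

Start from $\sigma$. While some vertex lies on fewer than $d/12$ satisfied edges, relabel it so that it lies on at least $d/6$. Each step reduces the number of violated edges by at least $d/12$. We reach a smooth labelling $\sigma^\circ$ with at most $7jd$ violated edges, and the set
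$$W=\{v:\sigma^\circ(v)\ne\sigma(v)\}$$
has size at most $84j$.

Call the components of $\Gamma[W]$ *clusters*. A cluster is *quiet* if it has at most $1000$ vertices and every $\Gamma$-edge meeting it is satisfied by $\sigma^\circ$.

**Lemma 8.** Every vertex of a quiet cluster $Y$ belongs to $U$ or is hidden.

*Proof.* All adjacencies in this proof are in $\Gamma$. A vertex of $Y$ with no neighbour outside $Y$ is low, and by (7) there is at most one low vertex in $Y$. The labellings $\sigma$ and $\sigma^\circ$ agree on the outside neighbours of $Y$. So each edge leaving $Y$ is satisfied by $\sigma^\circ$ and violated by $\sigma$. Such an edge has no end in $I$, and has at least one end in $U$.

Since $Y$ is connected, $\sigma^\circ$ on $Y$ and its neighbours either takes only the values $\pm$, or is a constant number.

*Case 1: the values are $\pm$.* Every outside neighbour of $Y$ lies in $U$. Hence every vertex of $Y$ with an outside neighbour has $\sigma^\circ$-label $-$. If $|Y|=1$, its vertex is not in $I$ and has all its neighbours in $U$, so it belongs to $U$.

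Suppose $|Y|\ge2$. Some $v\in Y$ has $\sigma^\circ(v)=+$. Any such vertex is low, so $v$ is unique, and $Y$ induces a star with centre $v$. Since $v\in W$, we have $v\notin U$. Thus $Y\setminus U$ is a star component of $\Gamma-U$ containing $v$. In particular, $U$ was chosen by minimisation.

The contribution of $Y$ to $\operatorname{odd}(\Gamma-U)-|U|$ is at most $1$ and has the parity of $|Y|$. Replacing $U$ by $(U\setminus Y)\cup\{v\}$ changes this contribution to $|Y|-2$, which is no smaller, and leaves the other components unchanged. The only low vertex of $Y$ is no longer in a star component. This contradicts the choice of $U$.

*Case 2: the constant value is a number $c$.* Every outside neighbour of $Y$ lies in some $Q_i$ numbered $c$. Hence every vertex of $Y$ with an outside neighbour lies in $U$.

Suppose $v\in Y\setminus U$. Then $v$ is low and is the only vertex of $Y\setminus U$. So $v\in I$ and $N_\Gamma(v)\subseteq Y\cap U$. Again $U$ was chosen by minimisation.

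The vertices of $N_\Gamma(v)$ are not low, so they have outside neighbours. If these meet at least two of the $Q_i$, then $v$ is hidden, since all those components are numbered $c$.

Otherwise they meet exactly one component $Q_i$. Remove $N_\Gamma(v)$ from $U$. This merges $\{v\}$, $N_\Gamma(v)$ and $Q_i$ into one component, which is not a star, and changes no other component. The number of odd components falls by at most two, and by exactly one if $|N_\Gamma(v)|=1$. So $\operatorname{odd}(\Gamma-U)-|U|$ does not decrease, again contradicting the choice of $U$. ∎

Let $\sigma'$ equal $\sigma^\circ$ on the quiet clusters and $\sigma$ elsewhere. A $\Gamma$-edge meeting a quiet cluster is satisfied by $\sigma'$, and every other $\Gamma$-edge has the same labels as under $\sigma$. By Lemma 8, the edges in (9) avoid the quiet clusters. Therefore
$$Z(\sigma')\cap E(\Gamma)=\varnothing,\qquad |Z(\sigma')|\ge jd/4. \tag{10}$$
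Also, $\sigma'$ differs from $\sigma^\circ$ only on the non-quiet clusters.

### 4.4. The union bound

In each cluster with more than $1000$ vertices, mark one vertex. For each other non-quiet cluster, choose an *anchor*: a $\Gamma$-edge meeting it that is violated by $\sigma^\circ$. Call the marked vertices and the ends of the anchors *roots*.

The roots and the non-quiet clusters are spanned by a forest in $\Gamma$ with exactly one root in each tree. This forest has at most $168j$ vertices and at most $84j$ edges, and contains no anchor.

So failure produces, for some $j\ge1$, a *certificate* consisting of:

1. a smooth labelling $\sigma^\circ$ with at most $7jd$ violated edges;
2. at most $0.084j$ marked vertices;
3. at most $84j$ anchors among those violated edges;
4. a rooted forest in $G$ of the size just described;
5. new labels on its vertices, giving a labelling $\sigma'$ for which $Z(\sigma')$ has at least $jd/4$ edges and contains no anchor or forest edge.

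By (6) and (10), the anchors and forest edges lie in $G_{p_+}$, while $Z(\sigma')$ avoids $G_{p_-}$. For a fixed certificate with $i$ anchors and $i'$ forest edges, this has probability at most $p_+^{\,i+i'}q^{jd/4}$.

Given the roots, explore the forest breadth first, recording which of the $d$ edges at each vertex lead to its children. This shows that there are at most $\binom{168jd}{i'}$ forests. There are at most $\binom{168jd}{i}$ choices of anchors, and
$$\sum_{i\le84j}\binom{168jd}{i}p_+^{\,i}\le(\ln n)^{84j}\Big(1+\frac{p_+}{\ln n}\Big)^{168jd}\le(\ln n)^{O(j)}.$$
There are at most $6^{168j}$ choices of new labels.

By Lemma 7, the probability that some certificate occurs is at most
$$\sum_{j\ge1}n^{0.028j}\,(n+1)^{0.084j}\,(\ln n)^{O(j)}\Big(\frac{\ln n}{n}\Big)^{j/4}\le\sum_{j\ge1}n^{-j/10}=o(1).$$
This proves the positive part of Theorem 3.

### 4.5. Sharpness

Let $G=K_{d-1}\square C_m$, where $d$ and $m$ are even. This graph is $d$-regular and vertex-transitive.

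A set $S$ with $d/2\le|S|\le n/2$ either splits two of the cliques, or contains one clique and misses another, or lies inside one clique. In each case $\partial S\ge2d-4$.

Choose $p$ with $(1-p)^d=1/(n\ln n)$. Whp $G_p$ has no isolated vertex, so it contains $\Gamma_1$. Each of the $m$ matchings between consecutive cliques is entirely absent with probability $(1-p)^{d-1}$, independently. Moreover,
$$m(1-p)^{d-1}\ge\frac{n^{1/d}}{(d-1)\ln n}\to\infty$$
if $m$ grows sufficiently fast with $d$.

So whp some even-indexed matching and some odd-indexed matching are both absent. Together they cut off an odd number of vertices. Hence $\Gamma_1$ is disconnected and has no perfect matching. This completes the proof of Theorem 3. ∎

### 4.6. Proof of Corollary 4

We use the classical atom argument [16]. Suppose that (1) fails. Let $\lambda<1000d$ be the minimum of $\partial B$ over sets with $|B|,\,n-|B|\ge d/2$, and let $B$ be a smallest minimiser. Then $|B|\le n/2$.

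Since $\partial S\ge|S|(d-|S|)$, for large $d$ no set with $\partial S\le2000d$ has size between $0.1d$ and $0.9d$. In particular, $|B|\ge0.9d$.

Let $B'\ne B$ be an image of $B$ under an automorphism, and suppose that it meets $B$. Then $\partial(B\cap B')\le2\lambda$, so there are two possibilities.

* If $|B\cap B'|\ge0.9d$, then the complement of $B\cup B'$ is at least as large as $B\cap B'$. The inequality $\partial(B\cap B')+\partial(B\cup B')\le2\lambda$ makes $B\cap B'$ a smaller minimiser.
* If $|B\cap B'|\le0.1d$, then the inequality $\partial(B\setminus B')+\partial(B'\setminus B)\le2\lambda$ makes $B\setminus B'$ a smaller minimiser.

Both are contradictions, so the images of $B$ form an invariant partition. By transitivity and connectivity, every vertex has the same number $s\ge1$ of neighbours outside its block. Finally, $s|B|=\lambda<1000d$ gives $|B|<1000d$ and $s<2000$.

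Such a partition is non-trivial and has edges both inside and between blocks. It therefore cannot exist in a vertex-primitive or arc-transitive graph. ∎

## References

1. M. Ajtai, J. Komlós, E. Szemerédi, First occurrence of Hamilton cycles in random graphs, in *Cycles in Graphs*, North-Holland, 1985.
2. V. Batagelj, T. Pisanski, Hamiltonian cycles in the Cartesian product of a tree and a cycle, *Discrete Math.* 38 (1982).
3. B. Bedert, N. Draganić, A. Müyesser, M. Pavez-Signé, The Lovász conjecture holds for moderately dense Cayley graphs, arXiv:2603.08675.
4. B. Bollobás, The evolution of sparse graphs, in *Graph Theory and Combinatorics*, Academic Press, 1984.
5. B. Bollobás, Complete matchings in random subgraphs of the cube, *Random Structures Algorithms* 1 (1990).
6. B. Bollobás, A. Thomason, Random graphs of small order, in *Random Graphs '83*, North-Holland, 1985.
7. D. Bradač, O. Janzer, Hamiltonicity of regular sublinear expanders, arXiv:2605.15043.
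8. M. Cao, M. Lu, X. Zhao, Matchings and near-optimal 2-factor packings in percolated vertex-transitive graphs, arXiv:2607.20157.
9. Y. Chen, Y. Chen, S. Im, Y. Wang, Hitting time for Hamilton cycles in pseudorandom graphs, arXiv:2603.05269.
10. P. Condon, A. Espuny Díaz, A. Girão, D. Kühn, D. Osthus, Hamiltonicity of random subgraphs of the hypercube, *Mem. Amer. Math. Soc.*; arXiv:2007.02891.
11. S. Diskin, A. Geisler, Perfect matching in product graphs and in their random subgraphs, arXiv:2404.14020.
12. S. Diskin, A. Geisler, Minimum degree $k$ and $k$-connectedness usually arrive together, arXiv:2409.14398.
13. M. Ghaffari, K. Nowicki, M. Thorup, Faster algorithms for edge connectivity via random 2-out contractions, *SODA* 2020.
14. R. Glebov, Z. Luria, M. Simkin, Perfect matchings in random subgraphs of regular bipartite graphs, arXiv:1805.06944.
15. D. Karger, C. Stein, A new approach to the minimum cut problem, *J. ACM* 43 (1996).
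16. W. Mader, Minimale $n$-fach kantenzusammenhängende Graphen, *Math. Ann.* 191 (1971).
17. S. Win, On a connection between the existence of $k$-trees and the toughness of a graph, *Graphs Combin.* 5 (1989).
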